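\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Nc}{\mathcal{N}^\vee}
\newcommand{\g}{\mathfrak{g}^\vee}
\newcommand{\cc}{\mathbf{c}_0}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\dg}{{}^\dagger}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CT}{CT}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\title{A short proof of Dawydiak's formula in the lowest two-sided cell}
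\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $J_0$ be the summand of the asymptotic Hecke algebra attached to the lowest two-sided cell of an extended affine Weyl group. Using the Plancherel formula, Dawydiak expressed certain coefficients of elements of $J_0$, in the standard basis of the completed affine Hecke algebra, through generalized exponents of the dual group. We give a short algebraic proof. The coefficient of $T_1$ is a trace on the matrix ring $J_0$, and one constant term identity determines it. The argument yields every coefficient of every element of $J_0$. We also correct a factor in the original statement and make explicit a normalization that it requires.
\end{abstract}

\section{Introduction}
Let $G$ be a split connected reductive group over a non-archimedean local field, with Iwahori subgroup $I$, cocharacter lattice $X$, Weyl group $W$ and dual group $G^\vee$. Let $\HH$ be the Hecke algebra of $\Waff=W\ltimes X$ over $\A=\Z[v^{\pm1}]$, put $q=v^2$, and let $P_W(q)=\sum_{y\in W}q^{\ell(y)}$. Lusztig's homomorphism $\phi\colon\HH\to J\otimes\A$ to the asymptotic Hecke algebra becomes invertible after completion \cite{Lus87}. Hence every $j\in J\otimes\A$ has an expansion
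\[
(\phi\circ\dagger)^{-1}(j)=\sum_{x\in\Waff}a_x(j)T_x,\qquad a_x(j)\in\Z((v^{-1})),
\]
where $\dagger$ is the Goldman involution. When $j$ is regarded as a function on the $p$-adic group as in \cite{BK18}, the coefficient $a_\gamma(j)$ at a translation $\gamma$ is written $j(I\varpi^\gamma I)$.

In \cite{Daw25}, Dawydiak computed $a_\gamma(j)$ for certain $j$ in the summand $J_0$ attached to the lowest two-sided cell $\cc$. His proof specializes $q$ by means of the rationality theorem of \cite{Daw21} and realizes $J$ in the Harish-Chandra Schwartz algebra. It then uses the Plancherel formula, the action of $J_0$ on tempered representations, the $K$-theoretic model of the Schwartz space of the basic affine space, and Macdonald's inner product. The proof below keeps $q$ formal and needs none of these. Its idea is that a trace on a matrix ring is determined by its values on the central multiples of one element of rank one, and that the Kazhdan-Lusztig element $C_{w_0}$ is such an element lying in $\HH$ itself.

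We may take $G^\vee$ to be a product of a torus and a simply connected group (Section \ref{sec hecke}). Then $M=\A[X]$ is the $G^\vee\times\mathbb{G}_{\mathrm m}$-equivariant $K$-group of the flag variety of $G^\vee$, with $e^\nu=[\Oo(\nu)]$. It is a free module over $Z=\A[X]^W$, with Steinberg's basis $\{e^{x_u}\}_{u\in W}$. The Euler characteristic gives a perfect pairing $\pair{f}{g}=\chi(fg)\in Z$, and we write $f\boxtimes g$ for the operator $m\mapsto\pair{g}{m}f$. Let $\chi_\lambda\in Z$ be the character of the simple module $V(\lambda)$.

The algebra $\HH$ acts on $M$, and by work of Xi we can identify $J_0\otimes\A$ with $\End_Z(M)$ so that $\phi$ induces this action (Lemma \ref{lem Xi}). Shi's parametrization labels $w\in\cc$ by a triple $(u,\lambda,u')$, with $u,u'\in W$ and $\lambda$ dominant. The operator that \cite[\S\S2.1, 3.1]{Daw25} identifies with $t_w$, and whose coefficients are computed there, is
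\[
t_w^{\St}=\chi_\lambda\,e^{x_u}\boxtimes(e^{x_{u'}})^*,
\]
where the star denotes the dual basis. We call this the \emph{Steinberg normalization} of $t_w$; see Section \ref{sec normalization}. Finally, let $\g$ be the Lie algebra of the derived group of $G^\vee$, let $r$ be its rank and $\Nc$ its nilpotent cone, and for dominant $\lambda,\mu$ put
\[
K(\lambda,\mu)=\sum_i\dim\Hom_{G^\vee}\big(V(\lambda),V(\mu)\otimes\Oo(\Nc)_i\big)\,q^{-i}.
\]

\begin{theorem}[{\cite[Thm.~1]{Daw25}}]
\label{thm main}
Let $w=(u,\lambda,u')\in\cc$. Suppose that $(e^{x_{u'}})^*$ is the class $(-1)^ne^{y_{u'}}$ of a shifted line bundle $\Oo(y_{u'})[n]$. If $\gamma$ and $\mu=\gamma-x_u-y_{u'}-2\rho$ are dominant, then
\begin{align}
a_\gamma(t_w^{\St})
&=(-1)^{\ell(\gamma)+\ell(w_0)+n}\,\frac{q^{-\ell(\gamma)/2}}{P_W(q)}\,K(\lambda,\mu)
\label{eqn cone}\\
&=(-1)^{\ell(\gamma)+\ell(w_0)+n}\,q^{-\ell(w_0)-\ell(\gamma)/2}(1-q^{-1})^r
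\sum_i\dim\Hom_{G^\vee}\big(V(\lambda),V(\mu)\otimes\Oo(\g)_i\big)\,q^{-i}.
\label{eqn lie}
\end{align}
\end{theorem}

\begin{rem}
In \cite{Daw25} the factor $(1-q^{-1})^r$ of \eqref{eqn lie} is printed in the denominator. This is a slip, as it contradicts \eqref{eqn cone}. The sign $(-1)^{\ell(\gamma)}$ is written there as $(-1)^{\ell(\omega(\gamma)_f)}$, where $\omega(\gamma)_f$ is the image in $W$ of the length zero part $\omega(\gamma)$ of $\gamma$. The two signs agree, because $\gamma$ is a product of $\omega(\gamma)$ and $\ell(\gamma)$ reflections and has trivial image in $W$.
\end{rem}

Theorem \ref{thm main} is a special case of a formula with no hypotheses. Let $\E\colon Z\to\A$ be the $\A$-linear map with $\E(\chi_\lambda)=K(\lambda,0)$. It records the generalized exponents of $V(\lambda)$.

\begin{theorem}
\label{thm trace}
For all $j\in J_0\otimes\A=\End_Z(M)$ and all $x\in\Waff$,
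\[
a_x(j)=\frac{(-1)^{\ell(x)}}{P_W(q)}\,\E\big(\tr(j\circ T_x^{-1})\big).
\]
\end{theorem}

For instance, $a_1(t_d)=1/P_W(q)$ for every distinguished involution $d\in\cc$, as found in \cite{Daw21}.

\subsection{Lusztig's normalization}
\label{sec normalization}
The module $M$ has a second $Z$-basis $\{b_u\}_{u\in W}$, made of Kazhdan-Lusztig elements. With $\phi$ exactly as Lusztig defined it, $t_w$ is the operator $\chi_\lambda\,b_u\boxtimes b_{u'}^*$. Thus $t_w^{\St}=A^{-1}t_wA$, where $A\colon e^{x_u}\mapsto b_u$ is the transition matrix of \cite[Thm.~2.5]{Xi16}. Using $t_w^{\St}$ for $t_w$ therefore amounts to conjugating $\phi$ by $A$.

This conjugation is implicit in \cite{Daw25}, and it cannot be omitted: for the unconjugated $\phi$, formula \eqref{eqn cone} is false (Example \ref{ex SL3}). The following takes its place, and shows that positivity on the canonical left cell holds in both normalizations.

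\begin{cor}
\label{cor Lusztig}
Let $w=(u,\lambda,u')\in\cc$ be arbitrary, and write $b_ub_{u'}^*=\sum_\nu m_\nu e^\nu$ with $m_\nu\in\A$.
\begin{enumerate}
\item[(a)] For $\gamma$ sufficiently dominant,
\[
a_\gamma(t_w)=(-1)^{\ell(\gamma)+\ell(w_0)}\,\frac{q^{-\ell(\gamma)/2}}{P_W(q)}\sum_\nu m_\nu\,K(\lambda,\gamma-\nu-2\rho).
\]
\item[(b)] If $w$ lies in the canonical left cell, that is, if $u'=w_0$, then there is a sign $\epsilon$ such that $\epsilon m_\nu\in\N[v^{\pm1}]$ for all $\nu$.
\end{enumerate}
\end{cor}

\subsection{Earlier work}
Theorem \ref{thm trace} is an algebraic form of the part of the Plancherel formula used in \cite{Daw25}, and the passage from it to Theorem \ref{thm main} follows the calculation there. The description of $J_0$ as a matrix ring, on which both proofs rely, is due to Xi \cite{Xi90,Xi16}. Traces on $\HH$ and on $J$ are compared for all cells in \cite{BDD23}, and $\phi^{-1}$ was computed for finite Weyl groups by Neunh\"offer \cite{Neu06}.

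Lemma \ref{lem CT}, which we prove directly, is not new in substance. On $Z$ it expresses Macdonald's spherical Plancherel measure \cite{Mac71}; see also \cite{Kat82,Lus83,Opd03}. Its kernel is a limit of Cherednik's kernel, which Ion \cite{Ion04} applied to generalized exponents, and the antisymmetry used in its proof is standard for that kernel. Our contribution is the observation that this lemma alone determines all coefficients of all elements of $J_0$.

\section{Notation and conventions}
\subsection{The affine and asymptotic Hecke algebras}
\label{sec hecke}
Let $\widetilde{G^\vee}$ be the product of the connected centre of $G^\vee$ and the simply connected cover of its derived group. Passing to $\widetilde{G^\vee}$ only adjoins elements of length zero to $\Waff$. The resulting inclusions of Hecke algebras commute with $\phi$ and $\dagger$, so the coefficients $a_x(j)$ do not change. We therefore assume $G^\vee=\widetilde{G^\vee}$. Results that we quote for simple groups extend to this case by taking tensor products over the factors.

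Roots are those of $G^\vee$, and $\rho$ is half the sum of the positive roots. We regard weights as translations in $\Waff$. As in \cite{Xi16}, $\gamma$ is dominant if $\ell(w_0\gamma)=\ell(w_0)+\ell(\gamma)$. The proofs of Theorems \ref{thm main} and \ref{thm trace} work equally well for the opposite chamber.

The standard basis satisfies $(T_s+1)(T_s-q)=0$ for simple reflections $s$. Let $\dagger$ be the $\A$-algebra involution
\[
\dg T_x=(-q)^{\ell(x)}T_{x^{-1}}^{-1}.
\]
This is the sign used in the computation of \cite[\S3.1]{Daw25}. Twisting $\dagger$ by a sign character of $\pi_1(G)$, as in \cite[\S2.1]{Daw25}, just multiplies $a_x(j)$ by the value of that character at $x$.

Let $\{C_x\}$ and $\{C'_x\}$ be the Kazhdan-Lusztig bases \cite{KL79}, write $C_xC_y=\sum_zh_{x,y,z}C_z$, and let $\mathcal D$ be the set of distinguished involutions. Lusztig's homomorphism is
\begin{equation}
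\label{eqn phi}
\phi(C_x)=\sum_{d\in\mathcal D}\ \sum_{z\sim_Ld}h_{x,d,z}\,t_z .
\end{equation}
We write $\phi_0$ for its component in the direct factor $J_0\otimes\A$. Since $\cc$ is the lowest cell, $\phi(h)=\phi_0(h)$ for $h\in\HH C_{w_0}$.

Complete $\HH$ and $J\otimes\A$ by allowing infinite sums of the elements $v^{-\ell(x)}T_x$, respectively $t_x$, with coefficients in $\Z((v^{-1}))$ tending to zero. Multiplication extends by continuity, and $\phi\circ\dagger$ extends to an isomorphism of the completions. This is \cite[Thm.~2.8]{Lus87}, in the form used in \cite{Daw21} to define the $a_x(j)$.

Let $\tau$ be the coefficient of $T_1$. The identity $\tau(T_xT_y)=q^{\ell(x)}\delta_{xy,1}$ shows that $\tau$ is a trace on $\HH$, and by continuity on its completion. It also shows that the coefficient of $T_x$ in $h$ is $q^{-\ell(x)}\tau(hT_{x^{-1}})$. Transporting these facts by $\phi\circ\dagger$, we get, for $j,j'\in J\otimes\A$ and $h\in\HH$,
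\begin{equation}
\label{eqn formal}
a_1(jj')=a_1(j'j),\qquad a_1(\phi(h))=\tau(\dg h),\qquad a_x(j)=(-1)^{\ell(x)}a_1\big(j\,\phi(T_x^{-1})\big).
\end{equation}

\subsection{The antispherical module}
We recall Bernstein's presentation from \cite[1.1--1.3]{Xi16}. The ring $\A[X]$ embeds in $\HH$ with $e^\gamma=v^{-\ell(\gamma)}T_\gamma$ for $\gamma$ dominant, and $Z$ is the centre of $\HH$. Put $C=C_{w_0}$, so that $T_sC=CT_s=-C$ for simple $s\in W$. The map $f\mapsto fC$ identifies $M=\A[X]$ with $\HH C$. In the resulting action $\star$ of $\HH$ on $M$, the subring $\A[X]$ acts by multiplication, and for $s=s_\alpha\in W$ simple,
\begin{equation}
\label{eqn DL}
(T_s+1)\star f=(f-sf)\,\frac{q-e^{-\alpha}}{1-e^{-\alpha}} .
\end{equation}
This is the action by Demazure-Lusztig operators used in \cite[\S2.2.1]{Daw25}. The Euler characteristic is
\[
\chi(f)=\frac{\sum_{y\in W}(-1)^{\ell(y)}y(e^\rho f)}{\sum_{y\in W}(-1)^{\ell(y)}y(e^\rho)} .
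\]
For $u\in W$, let $\eta_u$ be the sum of the fundamental weights of those simple roots $\alpha$ with $u\alpha<0$. Steinberg's weights \cite{Ste75} are $x_u=u(\eta_u)$. For the perfectness of the pairing, see \cite[2.3]{Xi16}.

Put $p_u=u\,\eta_u^{-1}\in\Waff$. By Shi \cite{Shi88}, $\cc$ consists of the distinct elements $(u,\lambda,u')=p_uw_0\lambda p_{u'}^{-1}$ with $\lambda$ dominant. Its left cells are obtained by fixing $u'$, and its distinguished involutions are the $(u,0,u)$. We use two facts from \cite[Thms.~1.10, 2.9]{Xi90}, as stated in \cite[1.4]{Xi16}. Here $E_{u,u'}$ denotes a matrix unit.
\begin{enumerate}
\item[(X1)] The map $t_{(u,\lambda,u')}\mapsto\chi_\lambda E_{u,u'}$ is a ring isomorphism $J_0\to\Mat_W(\Z[X]^W)$.
\item[(X2)] We have $C_{(u,\lambda,1)}=\chi_\lambda C_{(u,0,1)}$, and the $C_{(u,\lambda,1)}$ form an $\A$-basis of $\HH C$.
\end{enumerate}
Define $b_u\in M$ by $b_uC=C_{(u,0,1)}$. By (X2) the $b_u$ are a $Z$-basis of $M$. So (X1) identifies $J_0\otimes\A$ with $\End_Z(M)$, and $t_{(u,\lambda,u')}$ with $\chi_\lambda\,b_u\boxtimes b_{u'}^*$.

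\begin{lem}[{\cite[proof of Thm.~2.5]{Xi16}}]
\label{lem Xi}
Under this identification, $\phi_0(h)$ is the operator $h\star(-)$.
\end{lem}
\begin{proof}
The map $C_z\mapsto t_z$ identifies $\HH C$, as a $J_0$-module, with the column $J_0t_{w_0}\otimes\A$ of the matrix ring. By \eqref{eqn phi}, $\phi_0(C_x)t_{w_0}=\sum_zh_{x,w_0,z}t_z$. Hence $\phi_0(h)$ sends $C$ to $hC$ for all $h$. It then sends $h'C=\phi_0(h')(C)$ to $\phi_0(hh')(C)=hh'C$.
\end{proof}

\subsection{Generalized exponents}
Let $\CT$ denote the coefficient of $e^0$, and put
\[
\Delta=\prod_{\alpha>0}\frac{1-e^{-\alpha}}{1-q^{-1}e^{-\alpha}}\ \in\ \Z[X][[q^{-1}]].
\]
Hesselink's formula \cite{Hes80} says that $K(\lambda,0)=\sum_{y\in W}(-1)^{\ell(y)}\mathcal P(y(\lambda+\rho)-\rho)$, where $\mathcal P(\beta)$ is the coefficient of $e^{-\beta}$ in $\prod_{\alpha>0}(1-q^{-1}e^{-\alpha})^{-1}$. By Weyl's character formula, this reads
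\begin{equation}
\label{eqn Hesselink}
\E(z)=\CT(z\Delta),\qquad z\in Z.
\end{equation}

\section{Formulas for the lowest two-sided cell}
\subsection{Proof of Theorem \ref{thm trace}}
Let $c=\dg\big(\sum_{y\in W}T_y\big)=(-v)^{\ell(w_0)}C$. Then $c^2=P_W(q)c$, and $T_sc=cT_s=-c$ for simple $s\in W$.

\begin{lem}
\label{lem CT}
For all $f\in\A[X]$, we have $\tau(\dg(fc))=\CT(f\Delta)$.
\end{lem}
\begin{proof}
We show that both sides are $\A$-linear maps $L\colon M\to\Z((v^{-1}))$ such that
\begin{enumerate}
\item[(i)] $L((T_s+1)\star f)=0$ for all $f$ and all simple $s\in W$;
\item[(ii)] $L(e^{-\gamma})=\delta_{\gamma,0}$ for all dominant $\gamma$.
\end{enumerate}
This suffices. Indeed, let $\HH_W$ be the Hecke algebra of $W$. Any $x\in\Waff$ lies in $W\gamma W$ for some dominant $\gamma$. As $T_{sx}=T_s^{\pm1}T_x$ and $T_{xs}=T_xT_s^{\pm1}$, we get $T_x^{-1}\in\HH_We^{-\gamma}\HH_W$. The $T_x^{-1}$ span $\HH$, so $M=\sum_\gamma\HH_W\star e^{-\gamma}$. Thus (i) and (ii) determine $L$.

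For the left side, (i) holds because $\tau\circ\dagger$ is a trace and $c(T_s+1)=0$. Property (ii) holds because $\dg(e^{-\gamma}c)=(-v)^{-\ell(\gamma)}\sum_{y\in W}T_{-\gamma}T_y$, and a nonzero translation does not lie in $W$.

For the right side, \eqref{eqn DL} gives
\[
\big((T_s+1)\star f\big)\,\Delta=q\,(f-sf)\prod_{\beta>0,\ \beta\neq\alpha}\frac{1-e^{-\beta}}{1-q^{-1}e^{-\beta}} .
\]
This changes sign under $s$, so its constant term vanishes, which is (i). For (ii), the monomials of $\Delta$ are $1$, with coefficient $1$, and terms $e^{-\beta}$ with $\beta$ a nonempty sum of positive roots. No such $-\beta$ is dominant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm trace}]
By the last identity of \eqref{eqn formal} and Lemma \ref{lem Xi}, we may assume $x=1$.

In a matrix ring over a commutative ring, every element of trace zero is a sum of commutators. Indeed, it is a sum of elements $zE_{a,b}=[zE_{a,a},E_{a,b}]$ with $a\neq b$ and elements $z(E_{a,a}-E_{b,b})=[zE_{a,b},E_{b,a}]$. So by the first identity of \eqref{eqn formal}, for $j\in\End_Z(M)$ the value $a_1(j)$ depends only on $\tr j$.

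Since $(T_s+1)c=0$, formula \eqref{eqn DL} shows that $c\star M\subset Z\cdot1$. Moreover $c\star1=P_W(q)$, so $c$ acts on $M$ with trace $P_W(q)$. Put $z=\tr j$. Then $P_W(q)j$ and $\phi(zc)=\phi_0(zc)$ are elements of $\End_Z(M)$ with the same trace. By \eqref{eqn formal}, Lemma \ref{lem CT} and \eqref{eqn Hesselink},
\[
P_W(q)\,a_1(j)=a_1(\phi(zc))=\tau(\dg(zc))=\CT(z\Delta)=\E(z).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}
\begin{proof}[Proof of Theorem \ref{thm main}]
Let $\nu_1,\nu_2$ be any weights, and suppose that $\gamma$ and $\mu=\gamma-\nu_1-\nu_2-2\rho$ are dominant. Then $T_\gamma^{-1}$ acts on $M$ as multiplication by $v^{-\ell(\gamma)}e^{-\gamma}$. Since $w_0(-\mu-\rho)=-w_0\mu+\rho$, we find
\[
\tr\big((e^{\nu_1}\boxtimes e^{\nu_2})\circ T_\gamma^{-1}\big)
=v^{-\ell(\gamma)}\chi(e^{-\mu-2\rho})
=(-1)^{\ell(w_0)}v^{-\ell(\gamma)}\chi_{-w_0\mu}.
\]
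As $V(-w_0\mu)=V(\mu)^*$, we have $\E(\chi_\lambda\chi_{-w_0\mu})=K(\lambda,\mu)$. So Theorem \ref{thm trace} gives
\begin{equation}
\label{eqn monomial}
a_\gamma(\chi_\lambda\,e^{\nu_1}\boxtimes e^{\nu_2})=(-1)^{\ell(\gamma)+\ell(w_0)}\,\frac{v^{-\ell(\gamma)}}{P_W(q)}\,K(\lambda,\mu).
\end{equation}
By hypothesis $t_w^{\St}=(-1)^n\chi_\lambda\,e^{x_u}\boxtimes e^{y_{u'}}$, and \eqref{eqn cone} follows.

By Kostant \cite{Kos63}, $\Oo(\g)\simeq\Oo(\Nc)\otimes\Oo(\g)^{G^\vee}$ as graded $G^\vee$-modules. If $d_1,\dots,d_r$ are the degrees of $W$, then the Hilbert series of $\Oo(\g)^{G^\vee}$ in the variable $q^{-1}$ is
\[
\prod_{i=1}^r\frac{1}{1-q^{-d_i}}=\frac{1}{(1-q^{-1})^rP_W(q^{-1})}=\frac{q^{\ell(w_0)}}{(1-q^{-1})^rP_W(q)} .
\]
The sum in \eqref{eqn lie} is $K(\lambda,\mu)$ times this series, so \eqref{eqn lie} equals \eqref{eqn cone}.
\end{proof}

\section{The canonical left cell in Lusztig's normalization}
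Nothing in this section is needed for Theorems \ref{thm main} and \ref{thm trace}. Here we use one further result: $T_yC'_z\in\sum_x\N[v^{\pm1}]T_x$ for all $y,z\in\Waff$. This property was conjectured by Dyer, and is proved for all Coxeter groups in \cite{Gob17}. It extends at once to $\Waff$.

\begin{proof}[Proof of Corollary \ref{cor Lusztig}]
Part (a) follows from \eqref{eqn monomial} by linearity. For (b), we show that $b_{w_0}^*$ is a monomial up to sign, and that the coefficients of each $b_u$ have a common sign.

The element $z=p_uw_0$ is the longest in $zW$. If $u\neq w_0$, then $x_u$ is fixed by some $y\neq1$ in $W$. Then $yz\in zW$ is shorter than $z$, so $sz<z$ for some simple $s\in W$. Hence $(T_s+1)C_z=0$. By \eqref{eqn DL}, $b_u$ is $s$-invariant, and therefore $\pair{b_u}{e^{-\rho}}=0$. It follows that
\begin{equation}
\label{eqn dual}
e^{-\rho}=\pair{b_{w_0}}{e^{-\rho}}\,b_{w_0}^*.
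\end{equation}
So $b_{w_0}^*$ is a unit of $\A[X]$, that is, of the form $\pm v^ke^\zeta$.

Now let $u$ be arbitrary, and write $b_u=\sum_\nu k_\nu e^\nu$ with $k_\nu\neq0$. Choose $\mu$ dominant such that all $\mu+\nu$ are strictly dominant. For $z=p_uw_0$ we have
\[
T_\mu C_z=\sum_\nu k_\nu\,v^{\ell(\mu)-\ell(\mu+\nu)}\,T_{\mu+\nu}C .
\]
The term indexed by $\nu$ is supported on the coset $(\mu+\nu)W$, whose longest element is $\mu+\nu$. So the coefficient of $T_{\mu+\nu}$ in $T_\mu C_z$ is $(-1)^{\ell(w_0)}k_\nu$ times a power of $v$. The ring involution $v\mapsto v^{-1}$, $T_x\mapsto(-q)^{-\ell(x)}T_x$ sends $C'_z$ to $(-1)^{\ell(z)}C_z$. By Dyer's property, the coefficient of $T_x$ in $T_\mu C_z$ thus lies in $(-1)^{\ell(x)+\ell(\mu)+\ell(z)}\N[v^{\pm1}]$. The translations $x$ that occur are congruent modulo the root lattice, so their lengths have the same parity. Hence the $k_\nu$ have a common sign.
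\end{proof}

\begin{ex}
\label{ex SL3}
Let $G^\vee=\SL_3$, let $s_0$ be the affine simple reflection, and let $d=(w_0,0,w_0)=s_0w_0s_0$. Here $x_{w_0}=-\rho$, and the dual class is $-e^{-\rho}$. For $\gamma$ sufficiently dominant in the root lattice, Theorem \ref{thm main} gives
\[
v^{\ell(\gamma)}P_W(q)\,a_\gamma(t_d^{\St})=K(0,\gamma).
\]
On the other hand, $C_{s_0w_0}=(v^{-1}T_{s_0}-v)C$ and $T_\rho=T_{s_0}T_{w_0}$, whence $b_{w_0}=-v^3e^\rho-v$. By \eqref{eqn dual}, $b_{w_0}b_{w_0}^*=1+q^{-1}e^{-\rho}$. Corollary \ref{cor Lusztig} gives
\[
v^{\ell(\gamma)}P_W(q)\,a_\gamma(t_d)=-K(0,\gamma-2\rho)-q^{-1}K(0,\gamma-\rho).
\]
These differ, since $K(0,\mu)$ is a nonzero element of $\N[q^{-1}]$ for dominant $\mu$ in the root lattice. Taking the opposite chamber as dominant does not remove the discrepancy. In that case $T_\rho=T_{w_0}T_{s_0}$ and $b_{w_0}=-v^{-3}(e^{-\rho}+q)$, and the last right-hand side becomes $K(0,\gamma)+qK(0,\gamma-\rho)$.
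\end{ex}

\end{document}
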